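# A short proof of the Day–Downey–Westrick classification of Baire one functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day, Downey and Westrick classified the discontinuous Baire one functions under topological many-one and truth-table reducibility in terms of the Bourgain rank. We derive the whole classification from three short transfinite inductions, without games, determinacy, Wadge theory or computability theory. The truth-table case needs no separate construction: taking the parity of several queries adds up their ranks, and the many-one argument then applies.

## 1. The theorem

### Definitions

All spaces are nonempty, compact and metric. For a finite binary string $s$, the *cylinder* $[s]$ is the set of its extensions in $2^\omega$.

A *pair* on $X$ is a pair $A=(A_0,A_1)$ of disjoint subsets of $X$. Points of $A_i$ have *colour* $i$, and the remaining points are uncoloured. A bit $b$ is *correct* at $x$ unless $x$ has colour $1-b$.

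A *reduction* of $A$ to $B$ is a continuous map $k$ that *preserves colours*, meaning that $k(A_i)\subseteq B_i$ for $i=0,1$. We write $A\le B$ if one exists.

A *tt-reduction* of $A$ to pairs $B(1),\dots,B(n)$ consists of continuous maps $k_1,\dots,k_n$ and a table $t:\{0,1\}^n\to\{0,1\}$. We require that $t(b_1,\dots,b_n)$ be correct at $x$ whenever each $b_j$ is correct for $B(j)$ at $k_j(x)$. A reduction is the case $n=1$, $t=\mathrm{id}$.

The *cuts* of $f:X\to\mathbb R$ are the pairs $(\{f\le p\},\{f\ge q\})$ for rationals $p<q$. For $f,g:2^\omega\to\mathbb R$:

- $f\le_{\mathbf m}g$ if every cut of $f$ reduces to a cut of $g$;
- $f\le_{\mathbf{tt}}g$ if every cut of $f$ tt-reduces to finitely many cuts of $g$.

These are the definitions of [4]. The question "$f(x)\lesssim_\varepsilon p$?" used there is the cut at $p-\varepsilon<p+\varepsilon$, and we write $0$ for "yes" and $1$ for "no".

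The *derived sets* of a pair $A$ on $X$ are the decreasing closed sets given by
$$A^0=X,\qquad A^{\nu+1}=\overline{A^\nu_0}\cap\overline{A^\nu_1},\qquad\text{where }A^\nu_i=A^\nu\cap A_i,$$
with intersections at limit stages. Let $\alpha(A)$ be the least $\nu$ with $A^\nu=\emptyset$, if there is one. The *Bourgain rank* [1, 5] is
$$\alpha(f)=\sup\{\alpha(A):A\text{ is a cut of }f\}.$$
By Baire's classical theorem, $\alpha(f)$ exists exactly when $f$ is Baire one, and it is then countable [5]. This is the only fact about the rank that we quote. Let $\xi(f)$ be the least $\xi$ with $\alpha(f)\le\omega^\xi$.

**Theorem** (Day–Downey–Westrick [4, Theorem 2]). *Let $f,g:2^\omega\to\mathbb R$ be discontinuous Baire one functions.*

1. *$f\le_{\mathbf{tt}}g$ if and only if $\xi(f)\le\xi(g)$.*
2. *If $\alpha(f)<\alpha(g)$, then $f\le_{\mathbf m}g$ and $g\not\le_{\mathbf m}f$.*
3. *For each countable limit ordinal $\lambda$, the functions of rank $\lambda$ form one $\mathbf m$-degree.*
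4. *For each countable $\nu\ge1$, the functions of rank $\nu+1$ form exactly four $\mathbf m$-degrees. The left-sided and right-sided degrees are incomparable. Both lie below the one-sided degree, which lies below the two-sided degree.*

Section 5 extends the theorem to all compact metric domains.

### Earlier proofs

References to [4] are to its arXiv version. There, part (2) is deduced from the determinacy of a Wadge-type game. Reductions between functions of equal rank are built stage by stage, relative to an oracle coding a well-order, a "mind-change sequence" and a "scaffolding sequence". For part (1), that construction is modified and chained, using $3n$ queries of three different kinds.

Kihara [6] extended the $\mathbf m$-classification to all Baire functions and to Polish domains, and related the Bourgain rank to the Wadge rank. His structure theorem is much more general than parts (2)–(4). It draws on determinacy and on theorems of Wadge, Martin–Monk, Steel and Van Wesep. I know of no proof of part (1) other than the original one.

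### What is new

The contribution is the proof, which rests on three lemmas.

- Lemma 1 builds every reduction in the theorem by one gluing argument.
- Lemma 2 gives every non-reduction by one pointwise inequality.
- Lemma 3 shows that parity adds ranks. It replaces the whole truth-table construction of [4].

The proof also yields a normal form that I have not seen stated. *If $f\le_{\mathbf{tt}}g$ for discontinuous Baire one functions, then each cut of $f$ is decided by the parity of finitely many queries to a single cut of $g$.*

Several ingredients are borrowed. Reducibility of pairs is due to Wadge [8] and was applied to this problem by Kihara [6]. Sidedness, narrowing a cut, and the use of natural sums come from [4]; Lemma 2 is a pointwise form of the natural-sum estimate there. Gluing maps around a point is a standard device in the study of continuous reducibility (see [2, 3]), and the examples in Section 4 resemble those in [6]. The use of parity is suggested by its role in finite Boolean hierarchies [7].

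## 2. Three lemmas

Since $A^\nu=\bigcap_{\mu<\nu}A^{\mu+1}$, the definition of the derived sets says:
$$x\in A^\nu\iff\text{every neighbourhood of $x$ meets $A^\mu_i$ for all $\mu<\nu$ and both $i$.}\tag{$*$}$$

We also record three elementary observations.

**(a)** *If $\alpha(A)$ exists, it is a successor, and each point has a rank $r_A(x)=\max\{\nu:x\in A^\nu\}$.* Both claims hold because limit stages are decreasing intersections of compact sets.

**(b)** *If $\nu<\alpha(g)$, then $B^\nu$ contains a coloured point for some cut $B$ of $g$.* Take a point $y$ in the $\nu$th derived set of some cut, say the cut at $p<q$. Replace the interval $(p,q)$ by an open half of it that omits $g(y)$. Both colour classes can only grow, so the derived sets can only grow, and $y$ is now coloured.

**(c)** *A Baire one function $g$ is discontinuous if and only if $\alpha(g)\ge2$.* If $g$ is continuous, both colour classes of each cut $B$ are closed, so $B^1=\emptyset$. If $g$ is discontinuous at $y$, some cut $B$ has $y$ in one colour class and in the closure of the other, so $y\in B^1$.

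**Lemma 1 (gluing).** *Let $A$ be a pair on $2^\omega$ and $B$ a pair on $Y$. Suppose that a cylinder $U$ misses $A^\nu_{1-i}$ and an open set $V\subseteq Y$ meets $B^\nu_i$. Then there is a continuous colour-preserving map $k:U\to V$.*

*In particular, if $A^\nu=\emptyset$ and $B^\nu$ contains a coloured point, then $A\le B$.*

*Proof.* We use induction on $\nu$, for all $U,V,i$ at once. Fix $y\in V\cap B^\nu_i$.

Call a cylinder inside $U$ *small* if it misses $A^\mu_j$ for some $\mu<\nu$ and some $j$. By $(*)$, the union of the small cylinders is $U\setminus A^\nu$. So the maximal small cylinders $U_0,U_1,\dots$ partition $U\setminus A^\nu$. This list may be finite or empty.

Let $V_n$ consist of the points of $V$ at distance less than $2^{-n}$ from $y$. By $(*)$, $V_n$ meets $B^\mu_j$ for all $\mu<\nu$ and both $j$. The induction hypothesis therefore gives continuous colour-preserving maps $k_n:U_n\to V_n$. Put
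$$k=k_n\ \text{ on }U_n,\qquad k=y\ \text{ on }U\cap A^\nu.$$

Every coloured point of $U\cap A^\nu$ has colour $i$, as does $y$, so $k$ preserves colours. The map equal to $k$ on the clopen set $\bigcup_{m<n}U_m$ and to $y$ elsewhere is continuous, and is uniformly within $2^{-n}$ of $k$. Hence $k$ is continuous. ∎

The *natural sum* $\#$ of ordinals is obtained by adding coefficients in Cantor normal form. It is strictly increasing in each argument, and the ordinals below $\omega^\xi$ are closed under it.

**Lemma 2 (rank bound).** *Let $k_1,\dots,k_n,t$ be a tt-reduction of $A$ to pairs that have rank functions $r_1,\dots,r_n$ as in (a). Put*
$$\rho(x)=r_1(k_1(x))\mathbin\#\cdots\mathbin\#r_n(k_n(x)).$$
*Then $\rho(x)\ge\nu$ for every $x\in A^\nu$.*

*In particular, if $\alpha(B)$ exists, every reduction of $A$ to $B$ maps $A^\nu$ into $B^\nu$.*

*Proof.* First consider a point $y$ of rank $\gamma$ for a pair $B$. Since $y\notin B^{\gamma+1}$, there are an open set $V\ni y$ and a bit $b$ such that $V$ misses $B^\gamma_{1-b}$. Then $V$ also misses $B^{\gamma+1}$. Thus
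$$r_B(z)\le r_B(y)\text{ for all }z\in V,\text{ strictly if $b$ is incorrect at $z$.}\tag{$**$}$$

Now use induction on $\nu$. Let $x\in A^\nu$. Choose $V_j$ and $b_j$ as in $(**)$ for each point $k_j(x)$, and put $b=t(b_1,\dots,b_n)$.

Given $\mu<\nu$, property $(*)$ supplies $x'\in A^\mu_{1-b}$ with $k_j(x')\in V_j$ for all $j$. Since $b$ is incorrect at $x'$, some $b_j$ is incorrect at $k_j(x')$. Hence $\rho(x')<\rho(x)$ by $(**)$, while $\mu\le\rho(x')$ by induction. So $\rho(x)>\mu$ for every $\mu<\nu$. ∎

**Lemma 3 (parity).** *Let $B$ be a pair on $Y$. Define a pair $D$ on $Y^n$ as follows: a tuple is coloured when all its entries are, and its colour is the sum of theirs modulo $2$. If each $y_j$ is a coloured point of $B^{\gamma_j}$, then*
$$(y_1,\dots,y_n)\in D^{\gamma_1+\dots+\gamma_n}.$$

*Proof.* We use induction on the ordinary ordinal sum $\sigma=\gamma_1+\dots+\gamma_n$. The case $\sigma=0$ is trivial. Given $\mu<\sigma$, we can lower the last nonzero summand $\gamma_l$ to some $\gamma'<\gamma_l$ so that the new sum $\sigma'$ satisfies $\mu\le\sigma'<\sigma$.

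By $(*)$, an arbitrarily small move takes $y_l$ into $B^{\gamma'}_0$, and another takes it into $B^{\gamma'}_1$. Keep the other entries fixed. The two resulting tuples have opposite colours, and both lie in $D^{\sigma'}\subseteq D^\mu$ by induction. By $(*)$, the original tuple lies in $D^\sigma$. ∎

## 3. Proof of the theorem

This section determines when one function reduces to another. Section 4 checks that all the listed degrees occur.

### Part (1)

Put $\xi=\xi(g)$. Suppose $f\le_{\mathbf{tt}}g$. For each cut of $g$, all points have rank below $\omega^\xi$, and natural sums of such ranks remain below $\omega^\xi$. By Lemma 2, $A^{\omega^\xi}=\emptyset$ for every cut $A$ of $f$. Thus $\xi(f)\le\xi$.

Conversely, suppose $\xi(f)\le\xi$, and let $A$ be a cut of $f$. By (c) we have $\xi\ge1$, so $\omega^\xi$ is a limit, and (a) gives $\alpha(A)<\omega^\xi$. Hence $\alpha(A)\le\omega^\eta\cdot n$ for some $\eta<\xi$ and some finite $n\ge1$.

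By the minimality of $\xi$, we have $\omega^\eta<\alpha(g)$. So (b) gives a cut $B$ of $g$ and a coloured point $y\in B^{\omega^\eta}$. By Lemma 3, $(y,\dots,y)$ is a coloured point of $D^{\omega^\eta\cdot n}$. Lemma 1 now gives a reduction $(k_1,\dots,k_n)$ of $A$ to $D$.

If $x$ has colour $i$, then all the points $k_j(x)$ are coloured, and their colours sum to $i$ modulo $2$. If $x$ is uncoloured, either answer is correct. Thus $k_1,\dots,k_n$ and the parity table form a tt-reduction of $A$ to $B,\dots,B$. This proves (1) and the normal form.

### Parts (2) and (3)

By Lemma 2, $f\le_{\mathbf m}g$ implies $\alpha(f)\le\alpha(g)$. So the rank is constant on each $\mathbf m$-degree, and the non-reduction in (2) holds.

Suppose that $\alpha(f)<\alpha(g)$, or that $\alpha(f)=\alpha(g)$ is a limit. Every cut $A$ of $f$ then satisfies $\alpha(A)<\alpha(g)$; in the second case this uses (a). Apply (b) and Lemma 1 with $\nu=\alpha(A)$ to reduce $A$ to a cut of $g$. Hence $f\le_{\mathbf m}g$.

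### Part (4)

Let $\alpha(f)=\alpha(g)=\nu+1$. For a cut $A$, let
$$T(A)=\{i:A^\nu_i\ne\emptyset\}$$
be the set of colours that survive to level $\nu$. Let $S(f)$ be the family of nonempty sets contained in $T(A)$ for some cut $A$ of $f$. By (b), $S(f)\neq\emptyset$, which leaves four possibilities.

| $S(f)$ | Name of the degree |
|---|---|
| $\{\{0\}\}$ | left-sided |
| $\{\{1\}\}$ | right-sided |
| $\{\{0\},\{1\}\}$ | one-sided (neither left- nor right-sided) |
| $\{\{0\},\{1\},\{0,1\}\}$ | two-sided |

Inclusion orders these families as described in (4). We show that
$$f\le_{\mathbf m}g\iff S(f)\subseteq S(g).$$

By Lemma 2, $A\le B$ implies $T(A)\subseteq T(B)$. This gives the forward implication.

Conversely, suppose $S(f)\subseteq S(g)$, and let $A$ be a cut of $f$. Choose a cut $B$ of $g$ with $T(A)\subseteq T(B)\ne\emptyset$, using (b) if $T(A)$ is empty.

- If $T(B)=\{i\}$, then $A^\nu_{1-i}=\emptyset$. Apply Lemma 1 with $U=V=2^\omega$.
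- If $T(B)=\{0,1\}$, note that the compact sets $\overline{A^\nu_0}$ and $\overline{A^\nu_1}$ are disjoint, because $A^{\nu+1}=\emptyset$. So for large $N$, each cylinder of length $N$ misses one of them. Apply Lemma 1 on each of these cylinders, with $V=2^\omega$.

In both cases $A\le B$. Hence $f\le_{\mathbf m}g$.

## 4. All the degrees occur

Given functions $f_0,f_1,\dots$ on $2^\omega$, define $F=\langle f_0,f_1,\dots\rangle$ by
$$F(0^n1x)=f_n(x),\qquad F(0^\omega)=0.$$
If each $f_n$ is a pointwise limit of continuous functions $f_{n,s}$, then $F$ is the pointwise limit of the continuous functions $\langle f_{0,s},\dots,f_{s,s},0,0,\dots\rangle$. So all the functions below are Baire one. By $(*)$, derived sets are computed locally: on the block $[0^n1]$, those of a cut of $F$ are copies of those of the same cut of $f_n$.

Let $e_0=0$. For countable $\nu>0$, let $e_\nu=\langle f_0,f_1,\dots\rangle$, where the sequence lists the functions $e_\mu$ and $1-e_\mu$ for $\mu<\nu$, each infinitely often. Let $E(\nu)$ be the pair $(\{e_\nu=0\},\{e_\nu=1\})$.

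**Claim.** *The set $E(\nu)^\nu$ is nonempty and all its points have colour $0$. Consequently $E(\nu)^{\nu+1}=\emptyset$.*

This is clear for $\nu=0$. For $\nu>0$, the induction hypothesis shows that $E(\nu)^\nu$ misses every block. It also shows that every neighbourhood of $0^\omega$ meets $E(\nu)^\mu_0$ and $E(\nu)^\mu_1$ for all $\mu<\nu$. So $E(\nu)^\nu=\{0^\omega\}$ by $(*)$, which proves the claim.

**Successor ranks.** Let $\nu\ge1$ and $e=e_\nu$. A cut $A$ at $p<q$ of $e$, $1-e$ or $-e$ has an empty colour class, and hence $A^1=\emptyset$, except in the following cases.

- For $e$ with $[p,q]\subseteq[0,1]$, the cut is $E(\nu)$, so $T(A)=\{0\}$.
- For $1-e$ with $[p,q]\subseteq[0,1]$, and for $-e$ with $[p,q]\subseteq[-1,0]$, the cut is $E(\nu)$ with its colours exchanged, so $T(A)=\{1\}$.

No interval with $p<q$ lies in both $[0,1]$ and $[-1,0]$. Therefore
$$e,\qquad -e,\qquad\langle e,-e,0,0,\dots\rangle,\qquad\langle e,1-e,0,0,\dots\rangle$$
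all have rank $\nu+1$, and they realize the four rows of the table in order.

**Limit ranks.** Enumerate the ordinals below a countable limit $\lambda$ as $\mu_0,\mu_1,\dots$, and let $F=\langle 2^{-n}e_{\mu_n}\rangle_{n<\omega}$. On the $n$th block, the cut at $0<2^{-n}$ is a copy of $E(\mu_n)$. Thus $\alpha(F)\ge\lambda$.

Now let $A$ be any cut of $F$. Since $F$ is continuous at $0^\omega$, some cylinder $[0^N]$ misses $A^1$. Each of the remaining blocks $[0^n1]$, $n<N$, misses $A^{\mu_n+1}$. Hence $\alpha(A)<\lambda$, and so $\alpha(F)=\lambda$.

This completes the proof of the theorem. ∎

## 5. Other compact domains

In [4], a function $f$ on a compact metric space $X$ is assigned the degrees of $f\circ d$, where $d:2^\omega\to X$ is an admissible representation. We use only two defining properties of $d$. It is continuous, and every continuous $k:2^\omega\to X$ factors as $d\circ k'$ for some continuous $k':2^\omega\to2^\omega$.

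The following proposition, together with (c), transfers the theorem to functions on arbitrary compact metric spaces, with ranks computed on those spaces.

**Proposition.** *If $f:X\to\mathbb R$ is Baire one, then $\alpha(f\circ d)=\alpha(f)$.*

*Proof.* The function $f\circ d$ is Baire one, and its cuts are the pairs $d^{-1}B=(d^{-1}B_0,d^{-1}B_1)$ for cuts $B$ of $f$. Since $d$ reduces $d^{-1}B$ to $B$, Lemma 2 gives $\alpha(f\circ d)\le\alpha(f)$.

Conversely, let $\nu<\alpha(f)$. By (b), $B^\nu_i\ne\emptyset$ for some cut $B$ of $f$ and some $i$. Let $E$ be $E(\nu)$, with its colours exchanged if $i=1$. Then $E^\nu_{1-i}=\emptyset$, so Lemma 1 gives a reduction $k$ of $E$ to $B$. Write $k=d\circ k'$. The map $k'$ reduces $E$ to $d^{-1}B$. Since $E^\nu\ne\emptyset$, Lemma 2 gives $\nu<\alpha(f\circ d)$. ∎
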